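\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{construction}[equation]{Construction}

\DeclareMathOperator{\Tor}{Tor}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hg}{\hat{g}}
\newcommand{\hz}{\hat{z}}

\begin{document}

\title[The Lex-Plus-Powers Conjecture for pure powers]{A short proof of the Lex-Plus-Powers Conjecture for pure powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract: We give an elementary proof, over any field, of Mermin and
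Murai's theorem that the Lex-Plus-Powers Conjecture is true for regular
sequences of monomials.

\section{Introduction}

Throughout, $\Bbbk$ is a field of any characteristic and
$S=\Bbbk[x_1,\dots,x_n]$ has its standard grading. We fix integers
$0\le r\le n$ and $1\le e_1\le\dots\le e_r$, and write
$P=(x_1^{e_1},\dots,x_r^{e_r})$. For $k>r$ we put $e_k=\infty$ and read
$x_k^{\infty}$ as zero. An ideal is \emph{lex-plus-$P$} if it is the sum
of $P$ and a lex ideal.

Macaulay \cite{Ma} showed that each homogeneous ideal of $S$ shares its
Hilbert function with a lex ideal. By the work of Bigatti \cite{Bi},
Hulett \cite{Hu} and Pardue \cite{Pa}, that lex ideal also bounds its
graded Betti numbers from above. Clements and Lindstr\"om \cite{CL}
carried Macaulay's theorem over to $S/P$. The following statement
contains all of these results. Its first assertion was proposed by
Eisenbud, Green and Harris \cite{EGH}, and its second is attributed to
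Charalambous and Evans (see \cite{FR}).

\begin{conjecture}[Lex-Plus-Powers]\label{conj}
If a homogeneous ideal $I$ contains a regular sequence of forms of
degrees $e_1,\dots,e_r$, then some lex-plus-$P$ ideal $L$ has the Hilbert
function of $I$. Moreover, $b_{i,j}(I)\le b_{i,j}(L)$ for all $i$ and
$j$.
\end{conjecture}

After work of Mermin, Peeva and Stillman \cite{MPS} on squares, and of
Murai \cite{Mu} on Borel-plus-$P$ ideals, Mermin and Murai settled the
monomial case. The purpose of this paper is to give a simpler proof of
their theorem.

\begin{theorem}[{\cite[Theorem 8.1]{MM}]}\label{main}
Let $I\subseteq S$ be a homogeneous ideal which contains a regular
sequence of monomials of degrees $e_1,\dots,e_r$. Then some lex-plus-$P$
ideal $L$ has the Hilbert function of $I$, and
$b_{i,j}(I)\le b_{i,j}(L)$ for all $i$ and $j$.
\end{theorem}

The known proofs have two halves. The first replaces $I$ by a monomial
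ideal which is stable modulo $P$. In characteristic zero this is done by
a deformation built from roots of unity \cite[Section 3]{MM}. For an
arbitrary field, the only argument we know of is the original one
\cite[Sections 4--8]{MM}. It runs through a family of shifting
operations, weighs the cancellation in a mapping cone against kernels in
a Mayer--Vietoris sequence, and relies on theorems about the Betti
numbers of shifted and compressed ideals \cite{MH,Me}.

The second half compares the stable ideal with $L$. This was first done
in \cite{Mu}. Caviglia and Kummini \cite{CK2} gave a shorter, inductive
argument, based on a restriction theorem from \cite{CK1}; see also
Caviglia and Sammartano \cite{CS}. A recent preprint of OpenAI \cite{OA}
announces Conjecture \ref{conj} in characteristic zero. It includes a
proof of the Artinian monomial case over $\mathbb{C}$, which uses roots
of unity for the first half and phrases the induction in the second half
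in terms of ranks of Koszul differentials.

We work in one degree at a time, with finite sets of monomials in place
of ideals, and we count Koszul cycles in place of homology classes. The
new point is that the first half then follows from a rearrangement
inequality: the number of cycles is a supermodular function of the set,
and compression in two variables sorts a list of sets into a chain. The
second half becomes a short argument about an extremal set. No shifting,
polarization, distraction, mapping cone or restriction theorem is needed,
and the characteristic plays no role. Apart from the basic properties of
the Koszul complex, we quote only the Clements--Lindstr\"om theorem, and
even that comes out of the same induction.

Section 2 fixes notation and proves two lemmas of linear algebra.
Section 3 treats compression in two variables; it takes the place of
\cite[Sections 4--8]{MM}. In section 4 we show that lex sets carry the
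most cycles, and in section 5 we deduce Theorem \ref{main}. Section 6
records two by-products, and section 7 poses a problem.

\section{Background and Notation}

The definitions below will be applied to $S$, and also to the polynomial
ring $T$ on a subset of the variables, with $P\cap T$ in the role of $P$.
The subset may be empty.

\begin{notation}
For monomials $u$ and $v$, of equal or unequal degrees, $u>v$ means that
$u$ has the larger exponent on the first variable where the two differ.
A \emph{set of degree $d$} is a set $X$ of monomials of degree $d$. It is
\emph{full} if it contains all of them; thus the empty set is full in
negative degrees. We write $\mm X$ for the set of products of a variable
with an element of $X$.
\end{notation}

\begin{definition}
A \emph{$P$-set} of degree $d$ is a set of degree $d$ which contains all
the monomials of degree $d$ in $P$. Given a $P$-set $X$, we form
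$X^{\lex}$ by replacing $X\smallsetminus P$ with the
$|X\smallsetminus P|$ greatest monomials of degree $d$ outside $P$. We
call $X$ \emph{lex} if $X=X^{\lex}$.
\end{definition}

\begin{theorem}[Clements--Lindstr\"om \cite{CL}]\label{CL}
If $X$ and $Y$ are $P$-sets of degrees $d$ and $d+1$ with
$\mm X\subseteq Y$, then $\mm X^{\lex}\subseteq Y^{\lex}$.
\end{theorem}

\begin{construction}
Let $(K,\partial)$ be the Koszul complex on the variables. It is the
exterior algebra on symbols $\eps_x$, one for each variable $x$, with
$\partial\eps_x=x$. Giving $\eps_x$ the multidegree $x$ makes $\partial$
multihomogeneous. Put $Z_i=\partial K_{i+1}$. For $i\ge1$, exactness says
that $Z_i$ is the space of cycles in $K_i$, while $Z_0$ is the
homogeneous maximal ideal.

If $X$ is a set of forms of one degree, let $K_i(X)$ consist of the
elements of $K_i$ whose coefficients lie in the $\Bbbk$-span of $X$, and
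put
\[
z_i(X)=\dim\,(Z_i\cap K_i(X)).
\]
For sets of monomials $X$ and $Y$ of degrees $d$ and $d+1$, put
\[
G_i(X,Y)=\{\xi\in K_i(X):\partial\xi\in K_{i-1}(Y)\},\qquad
g_i(X,Y)=\dim G_i(X,Y).
\]
Here $K_{-1}=0$, so $g_0(X,Y)=|X|$.
\end{construction}

\begin{lemma}\label{monotone}
Let $X$ and $Y$ be sets of degrees $d$ and $d+1$.
\begin{itemize}
\item[(i)] For $i\ge0$, enlarging $X$ does not decrease
$g_i(X,Y)-z_i(X)$.
\item[(ii)] For $i\ge1$, enlarging $Y$ does not increase
$g_i(X,Y)-z_{i-1}(Y)$. If $X$ is full, this difference equals $z_i(X)$
for every $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $G_i(X,Y)\cap Z_i=K_i(X)\cap Z_i$. So the difference in (i) is
the dimension of the image of $G_i(X,Y)$ in $K_i/Z_i$, and this image
grows with $X$.

For $i\ge1$, the map $\partial$ sends $G_i(X,Y)$ onto
$\partial K_i(X)\cap K_{i-1}(Y)$, with kernel of dimension $z_i(X)$.
Hence $z_i(X)+z_{i-1}(Y)-g_i(X,Y)$ is the dimension of the image of
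$Z_{i-1}\cap K_{i-1}(Y)$ in $Z_{i-1}/\partial K_i(X)$. This image grows
with $Y$, and it is zero when $X$ is full.
\end{proof}

\begin{definition}
The \emph{sorting} of a list of sets $X_1,\dots,X_N$ is the list
$X_1'\supseteq\dots\supseteq X_N'$, where $X_s'$ consists of the elements
which lie in at least $s$ members of the original list. A list which is a
chain under inclusion is, up to order, its own sorting.
\end{definition}

The next lemma is an instance of the rearrangement inequality for
supermodular functions, and its proof is the usual uncrossing argument
(compare \cite{Lor,Lov}).

\begin{lemma}\label{sort}
Let $X_1,\dots,X_N$ be sets of degree $d$, and $Y_1,\dots,Y_N$ sets of
degree $d+1$, with sortings $(X_s')$ and $(Y_s')$. Then, for $i\ge0$,
\[
\sum_s g_i(X_s,Y_s)\le\sum_s g_i(X_s',Y_s')
\quad\text{and}\quad
\sum_s z_i(X_s)\le\sum_s z_i(X_s').
\]
\end{lemma}

\begin{proof}
Identify the pair $(X_s,Y_s)$ with the disjoint union $A_s=X_s\cup Y_s$.
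For two such unions $A$ and $B$, we have $G_i(A)\cap G_i(B)=G_i(A\cap B)$
and $G_i(A)+G_i(B)\subseteq G_i(A\cup B)$. Therefore
\[
g_i(A)+g_i(B)\le g_i(A\cup B)+g_i(A\cap B).
\]
As long as two members of the list $(A_s)$ are incomparable, replace them
by their union and intersection. This preserves the sorting, does not
decrease $\sum g_i(A_s)$, and strictly increases $\sum|A_s|^2$. So the
process ends in a chain, which up to order is $(X_s'\cup Y_s')$. The same
argument applies to the spaces $Z_i\cap K_i(X_s)$.
\end{proof}

\section{Compression in two variables}

Fix variables $a=x_k$ and $b=x_l$ with $k<l$. Let $Q$ be the ideal
$(a^{e_k},b^{e_l})$ of $\Bbbk[a,b]$, and let $T$ be the polynomial ring
on the other variables. In this section $w$ denotes a monomial of
$\Bbbk[a,b]$, and $f$ a monomial of $T$.

\begin{definition}
Let $X\subset S$ be a set of degree $d$. Its \emph{slices} and
\emph{fibers} are the sets
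\[
X_w=\{f: fw\in X\}\subset T,\qquad X^f=\{w: fw\in X\}\subset\Bbbk[a,b].
\]
A slice whose index has a negative exponent is empty. The
\emph{compression} $X^*$ is obtained by keeping, in every fiber, the
monomials which lie in $Q$, and replacing the others by equally many of
the greatest monomials of the same degree outside $Q$.
\end{definition}

In terms of slices, compression is sorting. Indeed, $(X^*)_w=X_w$ for
$w\in Q$; and if $w_1>\dots>w_N$ are the monomials of a given degree
outside $Q$, then $(X^*)_{w_1},\dots,(X^*)_{w_N}$ is the sorting of
$X_{w_1},\dots,X_{w_N}$. This section is devoted to the following
inequality.

\begin{theorem}\label{compress}
If $W$ is a $P$-set, then so is $W^*$, and $z_i(W)\le z_i(W^*)$ for all
$i\ge1$.
\end{theorem}

\begin{notation}
We denote sums over all slices by
\[
\hg_i(X,Y)=\sum_w g_i(X_w,Y_w),\qquad \hz_i(X)=\sum_w z_i(X_w),
\]
where the summands are computed over $T$. For a set $X$ of degree $d$,
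let
\[
X^+=aX\cup bX,\qquad X^-=\{u: au\in X\text{ and }bu\in X\}.
\]
These sets have degrees $d+1$ and $d-1$. Their slices are
$X^+_w=X_{w/a}\cup X_{w/b}$ and $X^-_w=X_{aw}\cap X_{bw}$, and their
fibers are $(X^f)^+$ and $(X^f)^-$.
\end{notation}

We first express the cycles over $S$ in terms of $T$. The resulting
inequality plays the part which the shifting theorem of Murai and Hibi
\cite{MH} plays in \cite{MM}.

\begin{lemma}\label{split}
For a set $W$ of degree $d$ and for $i\ge1$,
\[
z_i(W)\le\hg_i(W,W^+)+\hg_{i-1}(W^-,W).
\]
Equality holds if, for each $j$, the slices $W_w$ with $\deg w=j$ form a
chain.
\end{lemma}

\begin{proof}
We count separately the cycles of each multidegree $w$ in $a$ and $b$.
An element of $K_i(W)$ of this multidegree is uniquely of the form
\[
w\,\xi-\frac wa\,\eps_a\wedge\eta-\frac wb\,\eps_b\wedge\zeta
+\frac w{ab}\,\eps_a\wedge\eps_b\wedge\theta,
\]
where $\xi\in K_i(W_w)$, $\eta\in K_{i-1}(W_{w/a})$,
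$\zeta\in K_{i-1}(W_{w/b})$ and $\theta\in K_{i-2}(W_{w/ab})$ belong to
the Koszul complex of $T$. It is a cycle exactly when
\[
\partial\xi=\eta+\zeta\quad\text{and}\quad\partial\eta=\theta,
\]
since these imply the remaining conditions $\partial\zeta=-\theta$ and
$\partial\theta=0$.

Consider the linear map which sends such a cycle to $\xi$. Its image lies
in $G_i(W_w,W^+_w)$. A cycle in its kernel has $\zeta=-\eta$ and is
determined by $\eta$, so the kernel is isomorphic to
\[
G_{i-1}(W_{w/a}\cap W_{w/b},\,W_{w/ab})=G_{i-1}(W^-_{w/ab},\,W_{w/ab}).
\]
Summing over $w$ gives the inequality. If one of $W_{w/a}$ and $W_{w/b}$
contains the other, then every $\xi\in G_i(W_w,W^+_w)$ is in the image:
take $\theta=0$, and take $(\eta,\zeta)$ to be $(\partial\xi,0)$ or
$(0,\partial\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compress}]
Put $V=W^*$, $U=(W^+)^*$ and $M=(W^-)^*$. If $fw\in P$, then $w\in Q$ or
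the fiber $W^f$ is full, and in either case $fw\in V$. So $V$ is a
$P$-set. For each $j$ the slices $V_w$ with $\deg w=j$ form a chain,
because those with $w\in Q$ are full and the others are sorted.

Lemma \ref{split}, followed by Lemma \ref{sort} for the slices outside
$Q$ in each degree, gives
\begin{equation}\label{eq:sorted}
z_i(W)\le\hg_i(V,U)+\hg_{i-1}(M,V).
\end{equation}
It remains to replace $U$ by $V^+$ and $M$ by $V^-$.

Let $A=W^f$ be a fiber, of degree $j$, and let $Q_{j+1}$ be the set of
monomials of degree $j+1$ in $Q$. Apply Theorem \ref{CL} in $\Bbbk[a,b]$
to the pairs of $Q$-sets $(A^-,A)$ and $(A,A^+\cup Q_{j+1})$. We obtain
$M^f\subseteq(V^f)^-$ and $(V^f)^+\subseteq U^f\cup Q_{j+1}$. Thus
$M_w\subseteq V^-_w$ for all $w$, and $V^+_w\subseteq U_w$ for
$w\notin Q$. For $w\in Q$ the slice $V_w$ is full. So Lemma
\ref{monotone} applies to every slice, and yields
\begin{align}
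\hg_{i-1}(M,V)-\hz_{i-1}(M)&\le\hg_{i-1}(V^-,V)-\hz_{i-1}(V^-),
\label{eq:minus}\\
\hg_i(V,U)-\hz_{i-1}(U)&\le\hg_i(V,V^+)-\hz_{i-1}(V^+).
\label{eq:plus}
\end{align}

Now fix $j\ge0$. Form one list from the slices $U_w$ with $\deg w=j+1$
together with the slices $M_w$ with $\deg w=j-1$. Form a second list in
the same way from $V^+$ and $V^-$. If the fiber $A=W^f$ has degree $j$,
then the number of members of the first list which contain $f$ is
\[
|A^+|+|A^-|=|aA\cup bA|+|aA\cap bA|=2|A|.
\]
For the second list the number is likewise $2|V^f|=2|A|$. Every member of
the second list is a slice $V_w$ with $\deg w=j$, so that list is a
chain. It is therefore, up to order, the sorting of the first. Applying
Lemma \ref{sort} and summing over $j$ (the omitted slices $U_1$ and
$V^+_1$ are empty), we get
\begin{equation}\label{eq:middle}
\hz_{i-1}(U)+\hz_{i-1}(M)\le\hz_{i-1}(V^+)+\hz_{i-1}(V^-).
\end{equation}

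Adding \eqref{eq:sorted}--\eqref{eq:middle} gives
$z_i(W)\le\hg_i(V,V^+)+\hg_{i-1}(V^-,V)$. The right side is $z_i(V)$, by
the case of equality in Lemma \ref{split}.
\end{proof}

\section{Stable sets and lex sets}

We now come to the form which Theorem \ref{main} takes in a single
degree.

\begin{theorem}\label{cycles}
Every $P$-set $W$ satisfies $z_i(W)\le z_i(W^{\lex})$ for all $i\ge0$.
\end{theorem}

Here we slice with respect to the last variable alone. Put $e=e_n$ and
$T=\Bbbk[x_1,\dots,x_{n-1}]$, and let
$W_k=\{f\in T: fx_n^k\in W\}$, with $W_{-1}=\varnothing$. All operations
on the $W_k$ take place in $T$. Note that $W$ is a $P$-set exactly when
$W_k$ is a $(P\cap T)$-set for $0\le k<e$ and is full for $k\ge e$. If
$e=\infty$, we read $W_e$ and $W_{e-1}$ as empty.

\begin{definition}
A $P$-set $W$ is \emph{stable} if $\mm W_k\subseteq W_{k-1}$ for $0<k<e$.
\end{definition}

A $P$-set which is fixed by compression in $x_l$ and $x_n$, for every
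$l<n$, is stable. Indeed, let $u=fx_n^k\in W$ with $f\in T$ and $0<k<e$.
Either $x_lu/x_n\in P$, or both of the monomials $x_lu/x_n>u$ lie outside
$P$; in each case $x_lu/x_n\in W$. In particular, lex $P$-sets are
stable.

For a stable set, only the two extreme slices $W_0$ and $W_{e-1}$ matter.
For Betti numbers this is due to Caviglia and Kummini
\cite[proof of Theorem 3.1]{CK2}; see also \cite[Lemma 3.7]{CS}, and
\cite{OA} for a version with ranks.

\begin{lemma}\label{ends}
Fix $i\ge1$, and for a set $X\subset T$ of one degree put
$\rho(X)=\dim\partial K_i(X)=\binom{n-1}{i}|X|-z_i(X)$. If $W$ is stable,
then
\[
z_i(W)=\binom{n-1}{i}|W|-\rho(W_e)-\rho(W_0)+z_{i-1}(W_{e-1}).
\]
The first two terms depend only on the degree and the size of $W$.
\end{lemma}

\begin{proof}
An element of $K_i(W)$ of degree $k$ in $x_n$ has the form
$x_n^k\xi-x_n^{k-1}\eps_{x_n}\wedge\eta$, with $\xi\in K_i(W_k)$ and
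$\eta\in K_{i-1}(W_{k-1})$. It is a cycle exactly when
$\partial\xi=\eta$. Hence $z_i(W)=\sum_{k\ge0}g_i(W_k,W_{k-1})$.

The term with $k=0$ is $z_i(W_0)$. If $e$ is finite, then $W_e$ is full,
so the term with $k=e$ is $z_i(W_e)+z_{i-1}(W_{e-1})$ by Lemma
\ref{monotone}(ii). For every other $k$ we have
$\mm W_k\subseteq W_{k-1}$, and the term is $\binom{n-1}{i}|W_k|$.
\end{proof}

\begin{lemma}\label{step}
Let $u>v$ be monomials outside $P$ with $\deg u=\deg v+1$. Then some
variable $x_l$ has a larger exponent in $u$ than in $v$ and satisfies
$x_lv\le u$. In particular, $x_lv\notin P$.
\end{lemma}

\begin{proof}
Let $x_l$ be the last variable with a larger exponent in $u$ than in $v$.
If $u$ and $v$ differ at an earlier variable, or if their exponents on
$x_l$ differ by at least two, then $x_lv<u$. Otherwise $u$ divides
$x_lv$, and so $u=x_lv$.
\end{proof}

The last step of the next proof, which compares exponents of $x_n$, is
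modelled on the compression argument of \cite{CL}.

\begin{proof}[Proof of Theorem \ref{cycles}]
We use induction on $n$. Equality holds if $n=1$ or $i=0$, so let
$n\ge2$ and $i\ge1$. Fix a lex $P$-set $L$ of degree $d$. Number the
monomials of degree $d$ from greatest to least. Among the $P$-sets of
degree $d$ and size $|L|$, choose $W$ with $z_i(W)$ as large as possible
and, subject to that, with the sum of the numbers of its elements as
small as possible. It is enough to show that $z_i(W)\le z_i(L)$.

A compression which changes $W$ lowers this sum. By Theorem
\ref{compress}, then, every compression fixes $W$. So $W$ is stable.

Next, let $W'$ be the $P$-set whose slices are the sets $(W_k)^{\lex}$.
It is stable by Theorem \ref{CL} for $T$. By induction,
$\rho(W'_0)\le\rho(W_0)$ and $z_{i-1}(W'_{e-1})\ge z_{i-1}(W_{e-1})$, so
$z_i(W')\ge z_i(W)$ by Lemma \ref{ends}. The choice of $W$ forces $W'=W$.
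So every slice $W_k$ is lex.

We may assume that $W\ne L$. Take any $u\in L\smallsetminus W$ and any
$v\in W\smallsetminus L$. Both lie outside $P$, and $u>v$. Writing $\nu$
for the exponent of $x_n$, we claim that $\nu(v)<\nu(u)$. Suppose not. If
$\nu(v)>\nu(u)$, apply Lemma \ref{step} to $u$ and $v/x_n$. The variable
$x_l$ which it provides cannot be $x_n$, so by stability $x_lv/x_n$ is an
element of $W\smallsetminus P$ which is at most $u$. Repeating this as
often as necessary, we reach $v'\in W\smallsetminus P$ with $v'\le u$ and
$\nu(v')=\nu(u)$. Since the slice $W_{\nu(u)}$ is lex, it follows that
$u\in W$, a contradiction.

Thus $0\le\nu(v)<\nu(u)<e$ for all such $u$ and $v$. In particular
$\nu(u)\ne0$ and $\nu(v)\ne e-1$, which means that $L_0\subseteq W_0$ and
$W_{e-1}\subseteq L_{e-1}$. Both $\rho$ and $z_{i-1}$ are monotone under
inclusion, so Lemma \ref{ends} gives $z_i(W)\le z_i(L)$.
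\end{proof}

\section{The proof of the main theorem}

It remains to pass from ideals to sets of monomials. The change of
coordinates below is the one used in \cite[Lemma 3.2]{MM}.

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $I\ne S$. Let $f_1,\dots,f_r$ be the given monomials.
Since they form a regular sequence, they are pairwise coprime. A linear
change of coordinates affects neither the Hilbert function nor the Betti
numbers of $I$, so we may permute the variables to make $x_k$ divide
$f_k$ for $k\le r$. Next substitute $x_l+x_k$ for $x_l$ whenever $l>r$
and $x_l$ divides $f_k$. After this, the greatest monomial of $f_k$ is
$x_k^{e_k}$.

Let $W(d)$ be the set of greatest monomials of the nonzero elements of
$I_d$. It is a $P$-set of size $\dim I_d$, and
$\mm W(d)\subseteq W(d+1)$. By Theorem \ref{CL}, the sets $W(d)^{\lex}$
span an ideal $L$, which has the Hilbert function of $I$. The initial lex
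segments which end at monomials of $L\smallsetminus P$ lie in $L$ and
generate a lex ideal, so $L$ is lex-plus-$P$.

Order the multidegrees lexicographically, and take the component of
greatest multidegree of each nonzero element of $Z_i\cap K_i(I_d)$. These
components span a space of dimension $z_i(I_d)$, namely the associated
graded space of a finite filtration. Each of them lies in $Z_i$, which is
multigraded. Each also lies in $K_i(W(d))$, because its nonzero
coefficients are leading terms of elements of $I_d$. Together with
Theorem \ref{cycles}, this gives
\begin{equation}\label{eq:z}
z_i(I_d)\le z_i(W(d))\le z_i(L_d)\qquad\text{for all $i$ and $d$.}
\end{equation}

Finally, $\Tor_i^S(I,\Bbbk)_j$ is the quotient of $Z_i\cap K_i(I_{j-i})$
by $\partial K_{i+1}(I_{j-i-1})$. Hence
\begin{equation}\label{eq:betti}
b_{i,j}(I)=z_i(I_{j-i})+z_{i+1}(I_{j-i-1})
-\binom{n}{i+1}\dim I_{j-i-1}.
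\end{equation}
The same formula holds for $L$, with the same last term. So
\eqref{eq:z} gives $b_{i,j}(I)\le b_{i,j}(L)$.
\end{proof}

\section{Two by-products}

\subsection{Consecutive cancellation}
Mermin and Murai also refine Theorem \ref{main} in the manner of Peeva
\cite{Pe}. Here the refinement needs no further argument.

\begin{corollary}[{\cite[Section 9]{MM}}]
For $I$ and $L$ as in Theorem \ref{main}, there are integers
$c_{i,j}\ge0$, with $c_{-1,j}=0$, such that
$b_{i,j}(I)=b_{i,j}(L)-c_{i,j}-c_{i-1,j}$ for all $i\ge0$ and all $j$.
\end{corollary}

\begin{proof}
In the coordinates of section 5, take
$c_{i,j}=z_{i+1}(L_{j-i-1})-z_{i+1}(I_{j-i-1})$, and use \eqref{eq:z} and
\eqref{eq:betti}.
\end{proof}

\subsection{The Clements--Lindstr\"om theorem}
We quoted Theorem \ref{CL} only for convenience. The proof of Theorem
\ref{cycles} in $n\ge3$ variables uses it only in fewer than $n$
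variables, so the following induction is not circular.

\begin{proof}[Proof of Theorem \ref{CL}]
The cases $n\le1$ and $d<0$ are trivial. Put $L=Y^{\lex}$, and let
$Y^\circ$ be the set of monomials $u$ with $x_ku\in Y$ for every $k$;
define $L^\circ$ likewise. Since $X\subseteq Y^\circ$, it suffices to
show that $|Y^\circ|\le|L^\circ|$ and that the $P$-set $L^\circ$ is lex,
for then $X^{\lex}\subseteq L^\circ$.

If $n=2$, then $|Y^\circ|$ is $|Y|$ minus the number of maximal runs of
consecutive monomials in $Y$. The set $L$ has at most two runs. If it has
two, then $d+1\ge e_2\ge e_1$, so $Y$ contains both $x_1^{d+1}$ and
$x_2^{d+1}$ without being full, and has at least two runs. Hence
$|Y^\circ|\le|L^\circ|$. If $n\ge3$, then Theorem \ref{cycles} is
available by induction. The map $\partial$ is injective on $K_n$, and
$Z_{n-1}\cap K_{n-1}(Y)=\partial K_n(Y^\circ)$. So
$|Y^\circ|=z_{n-1}(Y)\le z_{n-1}(L)=|L^\circ|$.

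Now let $u>v$ have degree $d$, with $v\in L^\circ\smallsetminus P$. If
$x_ku\notin P$, then Lemma \ref{step}, applied to $x_ku$ and $v$, gives a
monomial $x_lv\in L\smallsetminus P$ with $x_lv\le x_ku$. So $x_ku\in L$
for every $k$, and $u\in L^\circ$.
\end{proof}

\section{Open problems}

As far as we know, Conjecture \ref{conj} remains open for general regular
sequences in positive characteristic. Our argument needs an initial ideal
which contains $P$, and offers no way to produce one.

A question closer to our method concerns the infinite resolutions over
$S/P$. Murai and Peeva \cite{MP} use deformations to prove an analogue of
Theorem \ref{main} for these. The proof of Lemma \ref{sort} does not
depend on the complex being the Koszul complex, but those of Lemmas
\ref{split} and \ref{ends} do.

\begin{problem}
Find versions of Lemmas \ref{split} and \ref{ends} for the minimal
resolution of $\Bbbk$ over $S/P$, and use them to bound Betti numbers
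over $S/P$ in every characteristic.
\end{problem}

\end{document}
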